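\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the three-region inequality for elliptic equations with discontinuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the three-region inequality of Francini, Lin, Vessella and Wang for second order elliptic equations whose anisotropic Lipschitz coefficients jump across an interface. The classical Carleman estimate is applied on each side separately, and the two estimates are joined by a compactness lemma in a thin layer. No Fourier analysis is used and no boundary term appears. The exponent and the constant in the inequality are slightly improved. We also recover the size estimate with one boundary measurement.
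\end{abstract}

\section{Introduction}

This paper concerns the propagation of smallness for solutions of
\[
\dv(A\nabla u)+W\cdot\nabla u+Vu=0
\]
across an interface at which $A$ jumps. The question arises in electrical impedance tomography, when the size of an inclusion in a layered body is to be estimated from one measurement. Such size estimates were obtained in \cite{ars} for a Lipschitz background and in \cite{nw} for a discontinuous background in the plane. Francini, Lin, Vessella and Wang \cite{flvw} treated all dimensions by proving a three-region inequality across the interface. The three-ball inequalities of \cite{cw,dr} were later built on it.

The difficulty of that inequality lies in the Carleman estimate of \cite{dflvw}, from which it is deduced. The proof in \cite{dflvw} freezes the coefficients in the tangential variables, takes a Fourier transform, factorizes the conjugated operator, and treats three frequency ranges. The local estimates, which contain $H^{1/2}$ norms of traces, are then patched by a partition of unity. This is an elementary version of the method of Le Rousseau and Lerner \cite{ll}, who, like Le Rousseau and Robbiano \cite{lr}, used microlocal analysis for piecewise smooth coefficients. See \cite{fvw} for complex coefficients. For arguments based on weighted identities in the parabolic case, see \cite{dop}, where the jump satisfies a monotonicity condition, and \cite{lz}.

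Here we never integrate by parts up to the interface $y=0$. Let $\tau$ be the Carleman parameter, and let the weight be $L$ times steeper above the interface than below. Write $N$ for the size of a solution in the layer $|\tau y|<1$, and $N_\pm$ for its size in the adjacent layers $1<\pm\tau y<2$. Up to source terms, the classical Carleman estimate on each side gives
\[
N_-\le CN,\qquad N_+\le Ce^{-L/3}N .
\]
At the scale $1/\tau$ the coefficients are almost piecewise constant. Analyticity and compactness then give $N\le\eta N_-+C_\eta N_+$ for every $\eta>0$. If $\eta$ is small and then $L$ is large, the three inequalities close.

The use of a weight with a kink comes from the works cited above. Lemma~\ref{one} is the classical estimate (cf.\ \cite[Chapter VIII]{ho}) combined with Hardy's inequality, and Lemma~\ref{layer} is a compactness--uniqueness argument of a standard type. The cut-off and the optimization in Section~3 follow \cite{flvw}. What we believe to be new is the way the two sides are joined. Sections~2 and~3 use only Caccioppoli's inequality, interior $H^2$ regularity, the Rellich and Arzel\`a--Ascoli theorems, and the analyticity of solutions of elliptic equations with constant coefficients. The argument gives no numerical value for $L$, whereas \cite{ll} finds the sharp one, and we do not reprove the trace and second derivative bounds of \cite{dflvw}. The three-region inequality needs neither.

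\section{The Carleman estimate}

Points of $\R^n$, $n\ge2$, are written $(x,y)\in\R^{n-1}\times\R$, and $B_r$ is the ball $|x|<r$ in $\R^{n-1}$. We write $\|\cdot\|_S$ for the norm of $L^2(S)$ and $t^+=\max\{t,0\}$. Functions are real valued; for complex $u,W,V$ one takes real parts of Hermitian products throughout. Let $A=A_\pm$ for $\pm y>0$, where $A_\pm$ are real symmetric Lipschitz matrices on $\R^n$ with
\begin{equation}\label{ell}
\lambda_0|\xi|^2\le A_\pm\xi\cdot\xi\le\lambda_0^{-1}|\xi|^2,\qquad\xi\in\R^n .
\end{equation}
The operator
\[
\cL w=\dv(A\nabla w)+W\cdot\nabla w+Vw
\]
acts on $H^1$ functions in the sense of distributions. Thus the equation $\cL u=0$ includes the continuity of $u$ and of its flux across $y=0$.

We write $\cL\in\cC(\eps)$ if \eqref{ell} holds, $A_\pm$ have Lipschitz constant at most $\eps$, and $|W|,|V|\le\eps$. No smallness of the jump is implied. In Sections~2 and~3, $C$ and the constants in $O(\cdot)$ depend only on $\lambda_0$ and $n$. We recall Caccioppoli's inequality: if $\cL\in\cC(1)$, $0<h\le1$, and $\cL w=f+\dv F$ in the open $h$-neighborhood $S^h$ of a bounded set $S$, then
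\begin{equation}\label{cac}
\|\nabla w\|_S\le C\big(h^{-1}\|w\|_{S^h}+h\|f\|_{S^h}+\|F\|_{S^h}\big).
\end{equation}

Put $Q=B_1\times(-\frac12,\frac12)$ and $\psi(y)=y+y^2/2$. We consider functions $G=G(x)\in C^2(B_2)$ and $\rho\in C^1(Q)$ such that
\begin{equation}\label{adm}
|\nabla G|+|\nabla^2G|\le\eps,\qquad \partial_y\rho\ge\tfrac12,\qquad|\nabla_x\rho|\le\eps .
\end{equation}

\begin{theorem}\label{carl}
There exist $\eps\in(0,1)$ and $L,\tau_0,C>1$, depending only on $\lambda_0,n$, with the following property. Let $\cL\in\cC(\eps)$, let $G,\rho$ satisfy \eqref{adm}, and set
\[
\phi=\psi+(L-1)\psi^+-G .
\]
Let $w\in H^1$ and $f,F\in L^2$ have compact support in $Q$ and satisfy $\cL w=f+\dv F$, where $F$ is of class $H^1$ on each side of $y=0$. If $\tau\ge\tau_0$ and $\rho\ge1/\tau$ on $\supp w$, then
\begin{equation}\label{main}
\tau^{3/2}\|e^{\tau\phi}w\|+\tau\|e^{\tau\phi}w/\rho\|\le C\|e^{\tau\phi}g\|,
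\end{equation}
where $g=|f|+\tau|F|+|\dv F|$ is computed pointwise in $\{y\ne0\}$.
\end{theorem}

We first treat operators without a jump.

\begin{lemma}\label{one}
There exist $\eps\in(0,1)$ and $\tau_1,C>1$, depending only on $\lambda_0,n$, with the following property. Let $\cL\in\cC(\eps)$ with $A_+=A_-$, let $G,\rho$ satisfy \eqref{adm}, and set $\varphi=\psi-G$. If $w\in H^2$ has compact support in $Q\cap\{\rho\ne0\}$ and $\tau\ge\tau_1$, then
\begin{equation}\label{oneside}
\tau^{3/2}\|e^{\tau\varphi}w\|+\tau\|e^{\tau\varphi}w/\rho\|\le C\|e^{\tau\varphi}\cL w\| .
\end{equation}
\end{lemma}

\begin{proof}
Put $v=e^{\tau\varphi}w$, $Y=A\nabla\varphi/(1+y)$ and $q=A\nabla\varphi\cdot\nabla\varphi$. Almost everywhere in $Q$,
\[
Y=Ae_n+O(\eps),\qquad\nabla Y=O(\eps),\qquad\nabla q=2(1+y)a_{nn}e_n+O(\eps).
\]
Since $a_{nn}\ge\lambda_0$, for small $\eps$ we have
\begin{equation}\label{pos}
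\dv(qY)\ge\lambda_0^2/2,\qquad Y\cdot\nabla\rho\ge\lambda_0/4 .
\end{equation}
Expanding $e^{\tau\varphi}\cL(e^{-\tau\varphi}v)$ shows that
\[
p:=\dv(A\nabla v)+\tau^2qv-2\tau(1+y)\,Y\cdot\nabla v
\]
satisfies
\begin{equation}\label{p}
\|p\|\le\|e^{\tau\varphi}\cL w\|+C(\tau\|v\|+\|\nabla v\|).
\end{equation}
Multiplying $p$ by $v$ and integrating gives
\begin{equation}\label{grad}
\|\nabla v\|^2\le C(\tau^2\|v\|^2+\tau^{-2}\|p\|^2).
\end{equation}
Next multiply $p$ by $-Y\cdot\nabla v$. With summation over repeated indices,
\[
-\int\dv(A\nabla v)\,Y\cdot\nabla v
=\int\Big(a_{ij}\,\partial_iY_k\,\partial_jv\,\partial_kv-\tfrac12\partial_k(Y_ka_{ij})\,\partial_iv\,\partial_jv\Big)=O(\eps)\|\nabla v\|^2,
\]
while $-\int qv\,Y\cdot\nabla v=\frac12\int\dv(qY)v^2$. Hence, by \eqref{pos},
\[
\tau\|Y\cdot\nabla v\|^2+\tfrac14\lambda_0^2\tau^2\|v\|^2\le\|p\|\,\|Y\cdot\nabla v\|+C\eps\|\nabla v\|^2 .
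\]
For small $\eps$, this and \eqref{grad} yield
\begin{equation}\label{Y}
\tau\|Y\cdot\nabla v\|+\tau^{3/2}\|v\|+\tau^{1/2}\|\nabla v\|\le C\|p\| .
\end{equation}
By \eqref{p}, we may replace $p$ here by $e^{\tau\varphi}\cL w$ when $\tau$ is large. Finally, $\int\dv(v^2Y/\rho)=0$ and \eqref{pos} give
\[
\tfrac14\lambda_0\|v/\rho\|^2\le\int(2Y\cdot\nabla v+v\dv Y)\frac v\rho\le C(\|Y\cdot\nabla v\|+\|v\|)\,\|v/\rho\| .
\]
Together with \eqref{Y}, this proves \eqref{oneside}.
\end{proof}

The next lemma carries information across the interface. Let $T_r=B_r\times(-r,r)$ and $T^+=B_2\times(1,2)$.

\begin{lemma}\label{layer}
For every $\eta>0$ there is $m\ge1$, depending only on $\eta,\lambda_0,n$, such that if $\cL\in\cC(1/m)$, $w\in H^1(T_2)$ and $\cL w=f+\dv F$ in $T_2$, then
\[
\|w\|_{H^1(T_1)}\le\eta\|w\|_{T_2}+m\big(\|w\|_{T^+}+\|f\|_{T_2}+\|F\|_{T_2}\big).
\]
\end{lemma}

\begin{proof}
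Otherwise, for each integer $m\ge1$ there is a counterexample $\cL_m,w_m,f_m,F_m$ with $\|w_m\|_{H^1(T_1)}=1$. Then $\|w_m\|_{T_2}\le1/\eta$, while $\|w_m\|_{T^+}$, $\|f_m\|_{T_2}$ and $\|F_m\|_{T_2}$ tend to $0$. By \eqref{cac}, a subsequence of $w_m$ converges to some $w$, weakly in $H^1_{\rm loc}(T_2)$ and strongly in $L^2_{\rm loc}(T_2)$. We may also assume that the matrices $A_{m,\pm}$ converge uniformly on $T_2$ to constant positive definite matrices $A^\infty_\pm$. Then $w=0$ in $T^+$, and $\dv(A^\infty\nabla w)=0$ in $T_2$, where $A^\infty=A^\infty_\pm$ for $\pm y>0$.

In the upper half of $T_2$ the function $w$ is analytic, so it vanishes there. Consequently $A^\infty\nabla w=A^\infty_-\nabla w$ almost everywhere. So $w$ solves an equation with constant coefficients in all of $T_2$, and analyticity gives $w\equiv0$. Now \eqref{cac} shows that $w_m\to0$ in $H^1(T_1)$, a contradiction.
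\end{proof}

\begin{proof}[Proof of Theorem~\ref{carl}]
Take $\eps$ from Lemma~\ref{one}. Let $\eta\in(0,1)$ and $L>1$, to be chosen, let $m$ be given by Lemma~\ref{layer}, and put $\tau_0=\max\{\tau_1,m,4\}$. Until $\eta$ and $L$ are chosen, $C$ is independent of them. Set $\omega=e^{-\tau G}$ and
\[
N=\big\|\omega(\tau^2|w|+\tau|\nabla w|)\big\|_{\{|\tau y|<1\}},\qquad
N_\pm=\tau^2\|\omega w\|_{\{1<\pm\tau y<2\}},\qquad E=\|e^{\tau\phi}g\| .
\]
Note that in $Q$
\begin{equation}\label{low}
e^{\tau\phi}\ge e^{-2}\omega\quad\text{for }\tau y>-2,\qquad e^{\tau\phi}\ge e^L\omega\quad\text{for }\tau y>1 .
\end{equation}

\emph{Step 1: the two sides.} Fix a smooth $\chi:\R\to[0,1]$ with $\chi(t)=0$ for $t\le\frac14$ and $\chi(t)=1$ for $t\ge\frac12$, and put $w_\pm=\chi(\pm\tau y)w$. On $\supp w_\pm$ the operator has the Lipschitz matrix $A_\pm$, and
\[
|\cL w_\pm|\le g+C(\tau^2|w|+\tau|\nabla w|)\,\mathbf 1_{\{0<\pm\tau y\le1/2\}} .
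\]
In particular $w_\pm\in H^2$ by interior regularity \cite[Theorem 8.8]{gt}. We have $\tau\psi\le0$ for $-\frac12\le\tau y\le0$ and $\tau\psi\le\frac23$ for $0\le\tau y\le\frac12$. Therefore
\begin{equation}\label{comm}
\|e^{\tau\phi}\cL w_-\|\le E+CN,\qquad\|e^{\tau\phi}\cL w_+\|\le E+Ce^{2L/3}N .
\end{equation}
For $y<0$ we have $\tau\phi=\tau(\psi-G)$, and for $y>0$ we have $\tau\phi=L\tau(\psi-G/L)$. So Lemma~\ref{one} applies to $w_-$, and, with $L\tau$ and $G/L$ in place of $\tau$ and $G$, to $w_+$. We use it with the function $y$ in the role of $\rho$. On the layers defining $N_\pm$ we have $w_\pm=w$ and $1/|y|\ge\tau/2$. By \eqref{low} and \eqref{comm},
\begin{equation}\label{sides}
N_-\le C(E+N),\qquad N_+\le C(E+e^{-L/3}N).
\end{equation}

\emph{Step 2: the layer.} Extend $w,f,F$ by zero. For $\xi\in B_2$, the function $X\mapsto w((\xi,0)+X/\tau)$ solves an equation with operator in $\cC(1/\tau)\subset\cC(1/m)$ and with data $\tau^{-2}f$, $\tau^{-1}F$. For a set $T$, write $T(\xi)=(\xi,0)+\tau^{-1}T$. Lemma~\ref{layer} gives
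\[
\big\|\tau^2|w|+\tau|\nabla w|\big\|_{T_1(\xi)}\le C\eta\tau^2\|w\|_{T_2(\xi)}+Cm\big(\tau^2\|w\|_{T^+(\xi)}+\|g\|_{T_2(\xi)}\big).
\]
If $x\in B_1$ and $|x-\xi|<2/\tau$, then $\xi\in B_2$ and $e^{-2}\le\omega(\xi)/\omega(x)\le e^2$. We square the last inequality, multiply by $\tau^{n-1}\omega(\xi)^2$, and integrate over $\xi\in B_2$. Fubini's theorem and \eqref{low} yield
\begin{equation}\label{mid}
N\le C\eta(N+N_-+N_+)+Cm(N_++E).
\end{equation}

\emph{Step 3: absorption.} Inserting \eqref{sides} into \eqref{mid}, we get
\[
N\le C_1\big(\eta+me^{-L/3}\big)N+C_1mE,\qquad C_1=C_1(\lambda_0,n)\ge1 .
\]
Choose $\eta=1/(4C_1)$, which fixes $m$, and then $L$ so that $C_1me^{-L/3}\le\frac14$. These numbers depend only on $\lambda_0,n$, and we obtain $N\le CE$.

Now \eqref{comm} gives $\|e^{\tau\phi}\cL w_\pm\|\le CE$. Lemma~\ref{one}, this time with the given $\rho$, bounds by $CE$ the part of the left side of \eqref{main} coming from $|\tau y|\ge1$. On $\supp w\cap\{|\tau y|<1\}$ we have $e^{\tau\phi}\le C\omega$ and $\tau^{3/2}+\tau/\rho\le2\tau^2$. So the remaining part is at most $CN\le CE$.
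\end{proof}

\section{Three-region inequalities}

Assume now that $A_\pm$ satisfy \eqref{ell} and have Lipschitz constant at most $M_0$, and that $\|W\|_{L^\infty}+\|V\|_{L^\infty}\le\lambda_0^{-1}$. Let $L$ be as in Theorem~\ref{carl}. Given $\alpha_-,\beta,\delta>0$ and $\alpha_+\ge L\alpha_-$, put
\[
a=\frac{\alpha_+}{\delta},\qquad z(x,y)=\frac{\alpha_-y}{\delta}+\frac{\beta y^2}{2\delta^2}-\frac{|x|^2}{2\delta},
\]
and define
\begin{align*}
U_1&=\Big\{z\ge-4R_2,\ \frac{R_1}{8a}<y<\frac{R_1}{a}\Big\},\\
U_2&=\Big\{-R_2\le z\le\frac{R_1}{2a},\ y<\frac{R_1}{8a}\Big\},\\
U_3&=\Big\{z\ge-4R_2,\ y<\frac{R_1}{a}\Big\}.
\end{align*}
These sets are taken in the half-space $y>-\alpha_-\delta/\beta$, where $z$ increases with $y$. They are thus the bounded regions drawn in \cite[Figure 1]{flvw}. Note that $U_1\cup U_2\subset U_3$.

\begin{theorem}\label{three}
There exist $c\in(0,1)$, depending only on $\lambda_0,M_0,n$, and $C$, depending only on $\lambda_0,n$, with the following property. Suppose that
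\[
\delta\le\delta_0:=\frac{c\beta}{1+\alpha_-},\qquad0<R_1,R_2\le R:=\frac{\alpha_-^2\delta}{16\beta^2}.
\]
If $u$ is an $H^1$ solution of $\cL u=0$ in the interior of $U_3$, then
\begin{equation}\label{sharp}
\int_{U_2}|u|^2\le C\Big(1+\frac{\alpha_+R_2}{\alpha_-R_1}\Big)^4\Big(\int_{U_1}|u|^2\Big)^{\frac{R_2}{R_1+2R_2}}\Big(\int_{U_3}|u|^2\Big)^{\frac{R_1+R_2}{R_1+2R_2}} .
\end{equation}
In particular, with $C'=CR^4(1+\alpha_+/\alpha_-)^4$,
\begin{equation}\label{orig}
\int_{U_2}|u|^2\le C'R_1^{-4}\Big(\int_{U_1}|u|^2\Big)^{\frac{R_2}{2R_1+3R_2}}\Big(\int_{U_3}|u|^2\Big)^{\frac{2R_1+2R_2}{2R_1+3R_2}} .
\end{equation}
\end{theorem}

\begin{remark}
Once $\alpha_\pm,\beta,\delta$ are fixed in terms of $\lambda_0,M_0,n$, as in \cite{dflvw,flvw}, the numbers $R$ and $C'$ depend only on $\lambda_0,M_0,n$. Thus \eqref{orig} gives \cite[Theorem 3.1]{flvw}, where the constant is $e^{\tau_0R_2}+CR_1^{-4}$. That theorem is stated for all $R_1,R_2\le R$, while its proof in the arXiv version is written for $R_1<R_2$. The correction $k$ in the weight below lets us treat the whole range.
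\end{remark}

\begin{proof}[Proof of Theorem~\ref{three}]
Inequality \eqref{orig} follows from \eqref{sharp}, because $U_1\subset U_3$ and $R_1,R_2\le R$. We prove \eqref{sharp}.

\emph{Normalization.} Divide the coordinates by $\ell=\alpha_-\delta/\beta$, and divide $z,R_1,R_2$ by $\alpha_-^2/\beta$. With $\mu=\delta/\beta$, we are reduced to
\[
z=\psi(y)-s(x),\qquad s=\frac{\mu|x|^2}{2},\qquad a=\frac{\alpha_+}{\alpha_-}\ge L,\qquad R_1,R_2\le\frac{\mu}{16}.
\]
The sets $U_1,U_3$ keep their form and lie in $y>-1$. Of $U_2$ we use only that $U_2\subset\{z\ge-R_2,\ y<R_1/(8a)\}$. Since $\ell,\mu\le c$, for small $c$ the rescaled operator belongs to $\cC(\eps)$, and $1/R_2\ge\tau_0$. On $U_3$ we have $\psi\ge-\frac14$ and $s\le2R_1+4R_2\le\frac38\mu$. Hence $-\frac13<y<\frac1{16}$ and $|x|^2\le\frac34$ there, so $\overline U_3\subset Q$.

\emph{The weight.} Let $\kappa$ be a fixed mollification of $(t-\frac32)^+$ at scale $\frac12$, so that $(t-2)^+\le\kappa(t)\le(t-1)^+$ and $\supp\kappa''\subset[1,2]$. Put
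\[
k=R_2\,\kappa(s/R_2),\qquad G=s+(L-1)k,\qquad\rho=z+4R_2 .
\]
Since $|\nabla s|^2=2\mu s\le4\mu R_2$ wherever $\kappa''(s/R_2)\ne0$, we have $|\nabla G|+|\nabla^2G|\le C\mu$ on $B_2$. So \eqref{adm} holds for small $c$. The weight of Theorem~\ref{carl} is $\phi=z+(L-1)(\psi^+-k)$. From $(s-2R_2)^+\le k\le(s-R_2)^+$ we see that
\begin{equation}\label{cmp}
\phi\ge z\quad\text{where }z\ge-R_2,\qquad\phi\le z\quad\text{where }z\le-2R_2 .
\end{equation}

\emph{The cut-off.} In $Q$, let $\vartheta=\vartheta_1(z)\vartheta_2(y)$ with smooth $\vartheta_1,\vartheta_2$. Here $\vartheta_1=1$ for $z\ge-2R_2$ and $\vartheta_1=0$ for $z\le-3R_2$, while $\vartheta_2=1$ for $y\le R_1/(4a)$ and $\vartheta_2=0$ for $y\ge R_1/(2a)$. With $h=\min\{R_2,R_1/a\}$ we can arrange that $|\nabla^j\vartheta|\le Ch^{-j}$ for $j=0,1,2$. The support of $\nabla\vartheta$ lies in the union of the following subsets of $Q$:
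\[
S_1=\Big\{z\ge-3R_2,\ \frac{R_1}{4a}\le y\le\frac{R_1}{2a}\Big\},\qquad
S_3=\Big\{-3R_2\le z\le-2R_2,\ y\le\frac{R_1}{2a}\Big\}.
\]
As $|\nabla z|\le2$ in $Q$, the $h/8$-neighborhood of $S_j$ lies in $U_j$ for $j=1,3$. On $S_1$ we have $\phi\le L\psi\le2ay\le R_1$. On $S_3$ we have $\phi\le-2R_2$ by \eqref{cmp}.

Let $\tau\ge1/R_2$. The function $w=\vartheta u$ satisfies $\cL w=f+\dv F$ with
\[
f=(A\nabla u+uW)\cdot\nabla\vartheta,\qquad F=uA\nabla\vartheta,
\]
and $\rho\ge R_2\ge1/\tau$ on $\supp w$. So Theorem~\ref{carl} applies. The function $g$ vanishes outside $S_1\cup S_3$, and $g\le Ch^{-1}|\nabla u|+C(h^{-2}+\tau h^{-1})|u|$. Using \eqref{cac}, $\tau R_2\ge1$ and $h\le R_2$, we find
\[
\|g\|_{S_j}\le C\tau R_2h^{-2}\|u\|_{U_j},\qquad j=1,3 .
\]
On $U_2$ we have $w=u$. Moreover, $e^{\tau z}/(z+4R_2)$ is increasing for $z\ge-R_2$, so \eqref{cmp} gives $e^{\tau\phi}/\rho\ge e^{-\tau R_2}/(3R_2)$ on $U_2$. Hence \eqref{main} implies
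\begin{equation}\label{tau}
\|u\|_{U_2}\le C(R_2/h)^2\Big(e^{\tau(R_1+R_2)}\|u\|_{U_1}+e^{-\tau R_2}\|u\|_{U_3}\Big).
\end{equation}

\emph{Choice of $\tau$.} With $C\ge e$, inequality \eqref{tau} also holds for $0\le\tau<1/R_2$, because $U_2\subset U_3$. If $\|u\|_{U_1}=0$, let $\tau\to\infty$. Otherwise define $\tau\ge0$ by $e^{\tau(R_1+2R_2)}=\|u\|_{U_3}/\|u\|_{U_1}$, which makes the two terms equal. Since $R_2/h\le1+aR_2/R_1$, squaring gives \eqref{sharp}.
\end{proof}

\section{Size estimate}

For completeness we also derive the size estimate of \cite{flvw}. This section is not needed for Theorem~\ref{three}. It follows the scheme of \cite{ars,flvw}, with one shortcut. The constants in \cite{flvw} may depend on the domains, so compactness can replace the chain of three-ball and three-region inequalities used there.

Let $\Omega$ be a bounded connected open set with $C^{1,\alpha}$ boundary. Let $\Omega_+\Subset\Omega$ be open with $C^2$ boundary $\Sigma$, and put $\Omega_-=\Omega\setminus\overline\Omega_+$. Let $A=A_\pm$ in $\Omega_\pm$, with $A_\pm$ as in Section~3. The inclusion is a measurable set $D\subset\overline\Omega_+$. Its conductivity is a symmetric measurable matrix $\hat A$ such that, for some $\eta,\zeta>0$,
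\begin{equation}\label{jump}
(1+\eta)A\le\hat A\le\zeta A\qquad\text{or}\qquad\zeta A\le\hat A\le(1-\eta)A .
\end{equation}
Put $\tilde A=\hat A$ in $D$ and $\tilde A=A$ elsewhere. Let $u$ and $v$ solve $\dv(A\nabla u)=0$ and $\dv(\tilde A\nabla v)=0$ in $\Omega$ with the same nonconstant boundary value $\gamma$. With $\gamma_0$ the mean of $\gamma$ and $0<\alpha'\le\alpha$, assume that
\[
\|\gamma-\gamma_0\|_{C^{1,\alpha'}(\partial\Omega)}\le\Gamma\|\gamma-\gamma_0\|_{H^{1/2}(\partial\Omega)} .
\]
The corresponding powers are $P_0=\int_\Omega A\nabla u\cdot\nabla u$ and $P=\int_\Omega\tilde A\nabla v\cdot\nabla v$. In this section constants may depend on $\Omega_\pm,\lambda_0,M_0,\eta,\zeta,\alpha',\Gamma$, and $B(X,r)$ denotes a ball of $\R^n$.

\begin{proposition}[Lipschitz propagation of smallness]\label{lps}
For each $r>0$ there is $c_r>0$ such that $\|\nabla u\|_{B(X,r)}\ge c_r\|\nabla u\|_\Omega$ whenever $B(X,r)\subset\Omega$.
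\end{proposition}

\begin{proof}
Suppose not, and normalize a sequence of counterexamples by $\gamma_0=0$ and $\|\gamma\|_{H^{1/2}}=1$. Along a subsequence the centers converge, the matrices $A_\pm$ converge uniformly on $\Omega$, and the boundary values converge in $H^{1/2}(\partial\Omega)$. The solutions then converge in $H^1(\Omega)$ to a solution $u$ which is nonconstant, but equals a constant $b$ on a ball.

By unique continuation for Lipschitz coefficients \cite{gl}, $u=b$ on a component of $\Omega\setminus\Sigma$. Near a point of $\Sigma$ bordering this component, $u-b$ solves the equation with the Lipschitz matrix of the other side, as in Lemma~\ref{layer}. So $u=b$ on the adjacent component too. Since $\Omega$ is connected, $u\equiv b$, a contradiction.
\end{proof}

\begin{theorem}
Put $\Delta=|P-P_0|/P_0$ and $D_h=\{X\in D:\dist(X,\partial D)>h\}$. Then $|D|\ge K_1\Delta$ for a constant $K_1>0$. Moreover:
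\begin{enumerate}
\item[(i)] if $|D_h|\ge\frac12|D|$ for some $h>0$, then $|D|\le K_2\Delta$, where $K_2$ depends also on $h$;
\item[(ii)] if $\dist(D,\Sigma)\ge d_1>0$, then $|D|\le K_2'\Delta^{1/p}$, where $K_2'$ and $p>1$ depend also on $d_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Normalize $\|\nabla u\|_\Omega=1$. We first recall the energy inequalities (cf.\ \cite[Lemma 2.1]{ars}):
\[
\int_D(A-A\hat A^{-1}A)\nabla u\cdot\nabla u\le P-P_0\le\int_D(\hat A-A)\nabla u\cdot\nabla u .
\]
The second is the minimality of $v$. The first follows by integrating $\tilde A\nabla v\cdot\nabla v\ge2A\nabla u\cdot\nabla v-A\tilde A^{-1}A\nabla u\cdot\nabla u$ and using $\int_\Omega A\nabla u\cdot\nabla v=P_0$. By \eqref{jump}, $\Delta$ is therefore comparable to $\int_D|\nabla u|^2$.

For piecewise H\"older coefficients and $C^{1,\alpha}$ interfaces, \cite[Theorem 1.1]{lv} bounds the gradient of a solution on compact subsets by the supremum of the solution. With local boundedness \cite[Theorem 8.17]{gt} and Poincar\'e's inequality, this gives $\|\nabla u\|_{L^\infty(\Omega_+)}\le C$. The lower bound follows.

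(i) For $X\in D_h$ we have $B(X,h)\subset D$. Integrating Proposition~\ref{lps} over $X\in D_h$ gives $c_h^2|D_h|\le|B(0,h)|\int_D|\nabla u|^2$.

(ii) We use the $A_p$ property of Garofalo and Lin \cite{gl} (see also \cite{ars}). If $A$ is Lipschitz in $B(X,4r)$ and $0<\|\nabla u\|_{B(X,4r)}\le K\|\nabla u\|_{B(X,r)}$, then
\[
\Big(\int_{B(X,r)}|\nabla u|^2\Big)\Big(\int_{B(X,r)}|\nabla u|^{-\frac2{p-1}}\Big)^{p-1}\le C,
\]
with $p>1$ and $C$ depending only on $\lambda_0,M_0,n,r,K$. Cover $D$ by a bounded number of balls of radius $r=d_1/4$ centered in $D$. By Proposition~\ref{lps}, on each of them we may take $K=1/c_r$, and the first factor is at least $c_r^2$. Hence $\int_D|\nabla u|^{-2/(p-1)}\le C$, and H\"older's inequality gives
\[
|D|\le\Big(\int_D|\nabla u|^2\Big)^{\frac1p}\Big(\int_D|\nabla u|^{-\frac2{p-1}}\Big)^{\frac{p-1}p}\le C\Delta^{1/p}.\qedhere
\]
\end{proof}

\end{document}
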